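\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black!75!red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand\bC{{\mathbb C}}
\newcommand\bS{{\mathbb S}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\title{Three Projections and Circle Actions on Noncommutative Joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The Type 2 noncommutative Borsuk-Ulam conjecture of Baum, D\k{a}browski, and Hajac rules out equivariant morphisms $H\to A\circledast_\delta H$ for free coactions of nontrivial compact quantum groups $H$. Chirvasitu and Passer disproved it for $H=\cC(\bS^1)$, using Kuiper's theorem for one counterexample and the K\"unneth formula in $K$-theory for a separable nuclear one. We obtain both results from a single closed formula, checked by direct multiplication. The formula expresses the fact that three projections with sum $1$ can be rotated into three projections with sum $2$.
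\end{abstract}

\section{Introduction}\label{se.intro}

The join $X*Y$ of compact Hausdorff spaces consists of one line segment from each point of $X$ to each point of $Y$. Since $\bS^k*\bZ/2\cong\bS^{k+1}$, the Borsuk-Ulam theorem says that no equivariant map goes from $\bS^k*\bZ/2$ to $\bS^k$. Baum, D\k{a}browski, and Hajac \cite{BDH} proposed to extend this statement to free actions of compact groups and, further, of compact quantum groups.

Let $\delta:A\to A\otimes H$ be a coaction of a compact quantum group $(H,\Delta)$ on a unital $C^*$-algebra. Throughout, tensor products are minimal, unital algebras are nonzero, and morphisms are unital $*$-homomorphisms. One calls $\delta$ \textit{free} if the elements $(a\otimes1)\delta(b)$, with $a,b\in A$, span a dense subspace of $A\otimes H$. The \textit{equivariant join} is the $C^*$-algebra
\begin{equation}\label{eq.join}
  A\circledast_\delta H=\{f\in\cC([0,1],A\otimes H)\ |\ f(0)\in\bC\otimes H,\ f(1)\in\delta(A)\},
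\end{equation}
with the coaction $\delta_\Delta$ that applies $\id\otimes\Delta$ at each point of $[0,1]$. A morphism $\psi:H\to A\circledast_\delta H$ is \textit{equivariant} if $\delta_\Delta\circ\psi=(\psi\otimes\id)\circ\Delta$, and likewise for other domains. The proposal is \cite[Conjecture 2.3]{BDH}.

\begin{conjecture}\label{conj}
  If $H$ is nontrivial and $\delta$ is free, then no equivariant morphism into $A\circledast_\delta H$ has domain $A$ (Type 1) or domain $H$ (Type 2).
\end{conjecture}

Type 1 holds for compact groups with nontrivial torsion \cite[Corollary 2.4]{passer}, and it was recently disproved for the $p$-adic integers \cite{CD}. Type 2 holds when $A$ and $H$ are both commutative \cite[\S1.1]{DHN}. Its failure in general is the main theorem of Chirvasitu and Passer \cite{CP}. They showed that it fails for the rotation action of $\bS^1$ on $B(\cH)\otimes\cC(\bS^1)$, where $\cH$ is a separable infinite-dimensional Hilbert space \cite[Theorem 2.3]{CP}. They also showed that it fails for all tori, and for a circle action on a separable nuclear algebra \cite[Corollary 2.5, Theorem 2.6]{CP}. These are the theorems to which the later papers \cite{DHN,CP2} refer for the failure of Type 2.

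The substance of those proofs is a contraction of the loop $z\mapsto z\cdot1$ through norm-continuous loops of unitaries. For $B(\cH)$, it is supplied by Kuiper's theorem \cite{kuiper}. The nuclear example needs a second argument, which combines the $K$-theory of the Cuntz algebra $\cO_2$, the K\"unneth formula, and passage to matrices of unspecified size. We replace both arguments with the formula
\begin{equation}\label{eq.main}
  u_t(z)=\bar z\;z^{p_1(t)}\,z^{p_2(t)}\,z^{p_3(t)},
  \qquad\text{where}\quad z^p:=zp+(1-p).
\end{equation}
Here the projections $p_j(0)$ partition the unit, and each $p_j(t)$ rotates to the complement of its starting position. The exponents therefore add up to $1$ at the start and to $2$ at the end, so $u_t$ runs from $1$ to $z$.

The ingredients are classical: $z^p$ is the Bott loop of $p$, and the rotation is the usual homotopy between orthogonal equivalent projections. That such loops become trivial in an infinite algebra is also well known; see \cite{ASS} for von Neumann factors. The closest earlier construction is that of Haagerup and R{\o}rdam \cite[Lemma 5.1]{HR}, recalled in \cite[\S5]{IM}. It gives an explicit path, with Lipschitz and commutator estimates, from $1$ to any unitary commuting with a unital copy of $\cO_2$, and it could also be substituted into \cite{CP}. Thus the existence of an explicit contraction is not new. Our contribution is the three-factor formula \eqref{eq.main}, which we have not found in the literature, and the resulting proof. The step from a path $u_t$ to the element $u_t\otimes\chi$ of the join is taken from the discussion following \cite[Theorem 2.3]{CP}.

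In Section \ref{se.tp2}, we prove all three of the statements quoted from \cite{CP}. The counterexample itself uses nothing beyond the continuous functional calculus, and the nuclearity of $\cO_2$ is cited only to see that one of its instances is nuclear. Section \ref{se.min}, which is not needed for the proof, shows that no contraction involves fewer powers of $z$ than \eqref{eq.main}.

\section{Type 2: Counterexamples from Three Projections}\label{se.tp2}

In this section, $B$ is a unital $C^*$-algebra containing elements $r,s$ with
\begin{equation}\label{eq.cuntz}
  r^*r=s^*s=rr^*+ss^*=1.
\end{equation}
The projections $rr^*$ and $ss^*$ are then orthogonal, so $r^*s=0$. Two examples matter. The first is $B(\cH)$, where $r\xi_n=\xi_{2n}$ and $s\xi_n=\xi_{2n+1}$ on an orthonormal basis $(\xi_n)_{n\ge0}$. The second is $\cO_2$, the $C^*$-algebra generated by such a pair.

In $B(\cH)$, the following lemma amounts to splitting $\cH$ into three infinite-dimensional summands and turning each of them onto the sum of the other two.

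\begin{lemma}\label{le.three}
  There are mutually orthogonal projections $e_1,e_2,e_3\in B$ with sum $1$, and norm-continuous paths of projections $p_j(t)\in B$, $t\in[0,1]$, such that $p_j(0)=e_j$ and $p_j(1)=1-e_j$.
\end{lemma}
\begin{proof}
  The isometries $a_1=r$, $a_2=sr$, $a_3=s^2$ satisfy $a_i^*a_j=0$ for $i\ne j$, and their range projections $e_j=a_ja_j^*$ have sum $rr^*+s(rr^*+ss^*)s^*=1$. Reading indices modulo $3$, set $b_j=a_{j+1}r^*+a_{j+2}s^*$. Then
  \begin{equation*}
    b_j^*b_j=rr^*+ss^*=1,\qquad b_jb_j^*=e_{j+1}+e_{j+2}=1-e_j,\qquad a_j^*b_j=0.
  \end{equation*}
  Hence $c_j(t)=\sqrt{1-t}\,a_j+\sqrt t\,b_j$ is an isometry for every $t$, and we take $p_j(t)=c_j(t)c_j(t)^*$.
\end{proof}

Write $\chi\in\cC(\bS^1)$ for the function $\chi(z)=z$, so that $\Delta(\chi)=\chi\otimes\chi$. The case $B=B(\cH)$ of the next theorem is \cite[Theorem 2.3]{CP}.

\begin{theorem}\label{th.main}
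  Let $B$ satisfy \eqref{eq.cuntz}, and give $A=B\otimes\cC(\bS^1)$ the coaction $\delta=\id\otimes\Delta$. Then $\delta$ is free, and an equivariant morphism $\psi:\cC(\bS^1)\to A\circledast_\delta\cC(\bS^1)$ exists. In particular, Type 2 of Conjecture \ref{conj} is false.
\end{theorem}
\begin{proof}
  Identify $A$ with $\cC(\bS^1,B)$ and define $u_t$ by \eqref{eq.main}, using the projections of Lemma \ref{le.three}. Each factor is unitary, and $\|z^p-z^q\|\le2\|p-q\|$, so $u_t$ is a norm-continuous path of unitaries in $A$. Writing $\diag(\alpha,\beta,\gamma)$ for $\alpha e_1+\beta e_2+\gamma e_3$, we have
  \begin{align*}
    u_0(z)&=\bar z\,\diag(z,1,1)\,\diag(1,z,1)\,\diag(1,1,z)=1,\\
    u_1(z)&=\bar z\,\diag(1,z,z)\,\diag(z,1,z)\,\diag(z,z,1)=z.
  \end{align*}
  Thus $u_1=1\otimes\chi$, and $\delta(u_1)=u_1\otimes\chi$.

  The unitary $w(t)=u_t\otimes\chi$ has $w(0)=1_A\otimes\chi$ and $w(1)=\delta(u_1)$, so it belongs to the join \eqref{eq.join}. Let $\psi(f)=f(w)$. The morphisms $\delta_\Delta\circ\psi$ and $(\psi\otimes\id)\circ\Delta$ both send the generator $\chi$ to $w\otimes\chi$, so $\psi$ is equivariant.

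  Finally, $(au_1^{-n}\otimes1)\delta(u_1^n)=a\otimes\chi^n$ for $a\in A$ and $n\in\bZ$. These elements span a dense subspace of $A\otimes\cC(\bS^1)$, so $\delta$ is free.
\end{proof}

The nuclear counterexample \cite[Theorem 2.6]{CP} is another instance of the same theorem.

\begin{corollary}\label{cor.nuclear}
  Type 2 fails for $H=\cC(\bS^1)$ and the unital, separable, nuclear $C^*$-algebra $A=\cO_2\otimes\cC(\bS^1)$.
\end{corollary}
\begin{proof}
  Take $B=\cO_2$. This algebra is separable and nuclear \cite{cuntz}, and tensoring with $\cC(\bS^1)$ preserves both properties.
\end{proof}

Using one copy of $w$ for each coordinate gives \cite[Corollary 2.5]{CP}.

\begin{corollary}\label{cor.tori}
  Type 2 fails for $H=\cC(\bT^I)$, where $I$ is any nonempty set.
\end{corollary}
\begin{proof}
  Let $A_I=\bigotimes_{i\in I}A\cong\big(\bigotimes_{i\in I}B\big)\otimes\cC(\bT^I)$, with coaction $\delta=\id\otimes\Delta$. Denote by $u_t^{(i)}$ the copy of $u_t$ in the $i$th tensorand, and by $\chi_i$ the $i$th coordinate of $\bT^I$. As above, the functions $w_i(t)=u_t^{(i)}\otimes\chi_i$ are unitaries in $A_I\circledast_\delta H$ with $\delta_\Delta(w_i)=w_i\otimes\chi_i$. They commute, so $\chi_i\mapsto w_i$ defines a morphism on $\cC(\bT^I)$, which is equivariant. For freeness, note that $(a(1\otimes\gamma)^*\otimes1)\,\delta(1\otimes\gamma)=a\otimes\gamma$ for every $a\in A_I$ and every character $\gamma$ of $\bT^I$.
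\end{proof}

\section{The Formula: Scope and Minimality}\label{se.min}

The proof of \cite[Theorem 2.6]{CP} allows $\cO_2$ to be replaced by $M_n(B)$, for any unital, separable, nuclear $B$ with trivial $K$-theory and a suitable $n$. Theorem \ref{th.main} covers those examples too. Indeed, if merely $[1]=0$ in $K_0(B)$, then the identity matrices $1_{n+1}$ and $1_n$ are Murray-von Neumann equivalent for some $n\ge1$. By induction, so are $1_{2n}$ and $1_n$. The two square blocks of a unitary $n\times2n$ matrix over $B$ then satisfy \eqref{eq.cuntz} in $M_n(B)$.

When multiplied out, \eqref{eq.main} involves only the powers $z^{-1},1,z,z^2$. This range cannot be shortened at either end, even if invertible elements are allowed in place of unitaries.

\begin{proposition}\label{pr.min}
  Let $B$ be any unital $C^*$-algebra, and let $v_t$ be a norm-continuous path of invertible elements of $\cC(\bS^1,B)$ with $v_0(z)=1$ and $v_1(z)=z$. Then some $v_t$ has a nonzero Fourier coefficient of index at most $-1$, and some $v_t$ has one of index at least $2$.
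\end{proposition}
\begin{proof}
  Let $D$ be the closed unital subalgebra of functions whose coefficients of negative index vanish, and suppose every $v_t$ lies in $D$. The set $\{t\ |\ v_t^{-1}\in D\}$ is closed by continuity of inversion, and it is open because the invertible elements of the Banach algebra $D$ form an open set. It contains $0$ but not $1$, which is impossible. For the second claim, apply the first to the path $z\,v_{1-t}(\bar z)$, in which the index $n$ has become $1-n$.
\end{proof}

In particular, no expression $z^k\,z^{q_1(t)}z^{q_2(t)}$, with $k\in\bZ$ and only two paths of projections, can join $1$ to $z$.

\end{document}
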